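# Collapsing fibered F-structures by a single formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott proved that a closed manifold with a fibered F-structure of positive rank, whose fibres have nonnegative curvature operator, collapses with curvature operator bounded below. We give a short proof using one explicit formula. It also reproves the underlying theorem of Cheeger and Gromov. We then show that Lott's bounded-diameter version is false as stated.

## 1. Introduction

### Setting

Let $M$ be a closed connected manifold. We present a fibered F-structure (*fF-structure*) by a regular atlas, the normal form used in [CG, §1] and [L, §3]. This is a finite open cover $\{U_i\}$ with the following data.

* Each $U_i$ has a finite normal cover $\hat U_i$ with deck group $\Gamma_i$, an effective action of a torus $T_i$, and a $T_i\rtimes\Gamma_i$-equivariant proper submersion $s_i$, whose fibres we take to be connected. A generator of $T_i$ that is tangent to a fibre at a point vanishes there.
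* Write $\mathfrak t_i$ for the local algebra of generators on $U_i$, and $D_i$ for the tangent bundle of the fibres. For $i<j$, the set $U_i\cap U_j$ is a union of orbits and fibres of both charts. On it, $\mathfrak t_j\subset\mathfrak t_i$, $D_j\subset D_i$, and $\mathfrak t_i$ preserves $D_j$.

In Lott's formal definition [L, Definitions 2–3], the $D_i$ are restrictions of one distribution $D$ on $M$. The structure has *positive rank* if, for each $i$, either $D_i\ne0$ or $T_i$ has no fixed point.

An *invariant vertical metric* is a metric $g^V$ on $D$ preserved by all $\mathfrak t_i$. A function is *$i$-invariant* if $\mathfrak t_i$ and $D_i$ annihilate it. A metric is *$i$-invariant* if $s_i$ is a Riemannian submersion and $\mathfrak t_i$ consists of Killing fields orthogonal to $D_i$. It is *invariant* if this holds on every chart. As in [CG] and [L], the charts may first be shrunk, since an action can degenerate at the boundary of its chart.

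We write $\operatorname{Rm}$ for the curvature operator.

### Previous results

Cheeger and Gromov [CG, Theorem 4.1] proved that a structure of positive rank with $D=0$ collapses with bounded curvature. Lott's general collapsing theorem [L, Theorem 3] extends this to fibres with $\operatorname{Rm}\geq0$, with a lower bound on $\operatorname{Rm}$ in the conclusion.

These are the only proofs I know. They stratify each chart by orbit dimension, construct compatible tubular neighbourhoods and complements to the isotropy algebras, and change the metric by a double induction over charts and strata. Lott quotes that construction from [CG].

Lott also states two sharper results for polarized structures: collapse to the orbit space with bounded diameter [L, Theorem 1], and collapse of the total volume [L, Theorem 2].

### What is new

The first contribution is a short proof of the general theorem.

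**Theorem A** ([L, Theorem 3]). *Let $M$ have an fF-structure of positive rank and an invariant vertical metric with nonnegative curvature operator. Then there are invariant metrics $g_\varepsilon$, $0<\varepsilon\le1$, with $\operatorname{Rm}(g_\varepsilon)\ge -C$ and*
$$\lim_{\varepsilon\to0}\ \sup_{p\in M}\operatorname{vol}B_{g_\varepsilon}(p,r)=0\qquad\text{for every }r>0.$$
*If $D=0$, the curvature is also uniformly bounded above.*

The metrics are
$$g_\varepsilon=g(A^{-1}\cdot,A^{-1}\cdot),\qquad A=\varepsilon+\varepsilon^{-1}Q,\tag{1}$$
for one fixed smooth endomorphism $Q\ge0$. The proof needs no stratification and does not use the Cheeger–Gromov theorem.

Formula (1) is a variant of Cheeger's deformation [C], which Paternain and Petean [PaP] applied to F-structures. After rescaling, that deformation has $A=(\varepsilon^2+Q)^{1/2}$ and leaves the orbits of unit size. Formula (1) shrinks them.

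The second contribution shows that the bounded-diameter theorem cannot be reproved.

**Theorem B.** *There is a closed $11$-manifold with a pure polarized fF-structure of positive rank, and an invariant vertical metric with nonnegative curvature operator, with the following property. No sequence of invariant metrics with $\operatorname{Rm}$ uniformly bounded below and diameter uniformly bounded above converges to the orbit space. Thus [L, Theorem 1] is false as stated.*

**Scope.** Lott's Example 7 goes beyond his formal definition by letting $\dim D_i$ vary. Our proof of Theorem A covers such atlases, including that example, under the following hypothesis:

> **(P)** There is an invariant metric whose fibres have $\operatorname{Rm}\ge0$ and for which, on overlaps with $i<j$, the distribution $D_j$ is parallel within the fibres of $s_i$.

I make no claim for other atlases of varying fibre dimension, and I do not treat [L, Theorem 2]. Sections 2 and 3 are independent.

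## 2. Proof of Theorem A

### 2.1. The metric

The first lemma is routine averaging, as in [CG, §1].

**Lemma 1.** *There are smooth functions $\varphi_i\ge0$, compactly supported in $U_i$, with $\sum\varphi_i>0$, and a metric $g$ extending $g^V$, such that $g$ and all the $\varphi_j$ are $i$-invariant near $\operatorname{supp}\varphi_i$ for every $i$.*

*Proof.* Let $\operatorname{Av}_i$ average functions on $U_i$ over the fibres and over $T_i$. We construct $\varphi_j$ inductively, together with a $j$-invariant, compactly supported function $\chi_j:U_j\to[0,1]$ equal to $1$ near $\operatorname{supp}\varphi_j$. Put
$$S_iu=\chi_i\operatorname{Av}_iu+(1-\chi_i)u .$$
This function is $i$-invariant near $\operatorname{supp}\varphi_i$. For $i<j$, the operator $S_i$ preserves $j$-invariance wherever it holds, and it preserves compactness of support in $U_j$.

Choose $u\ge0$ compactly supported in $U_j$ and positive on the compact set
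$$M\setminus\Big(\bigcup_{i<j}\{\varphi_i>0\}\cup\bigcup_{i>j}U_i\Big)\subset U_j .$$
Then $\varphi_j=S_1\cdots S_{j-1}\operatorname{Av}_ju$ has the required properties.

Under (P) the metric is given. Otherwise all $D_j$ equal $D$, and we first find a $T_j\rtimes\Gamma_j$-invariant projection $\pi_j:T\hat U_j\to D$ that kills $\mathfrak t_j$.

The isotropy algebra of a point acts trivially on the fibre through it, and the tangent space of the orbit meets $D$ only in $0$. The slice theorem therefore gives local $\mathfrak t_j$-invariant functions that restrict to coordinates on the fibres. Their differentials define a local projection killing $\mathfrak t_j$. Patch these projections and average to get $\pi_j$.

Let $h_j$ be the pullback of an invariant metric on the base of $s_j$. Put $\rho_j=\chi_j\prod_{i<j}(1-\chi_i)$, $\pi=\sum\rho_j\pi_j$ and
$$g=g^V(\pi\,\cdot,\pi\,\cdot)+\sum\rho_jh_j .$$
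Near $\operatorname{supp}\varphi_i$ only indices $j\le i$ contribute, and all their data are $i$-invariant. ∎

Give $\mathfrak t_i$ a $\Gamma_i$-invariant inner product. Let $\Pi_i$ be the orthogonal projection onto $D_i$. Define $g_\varepsilon$ by (1), with
$$Q=\sum_i\varphi_i^2\Big(\Pi_i+\sum_{Y}\langle Y,\cdot\rangle Y\Big),$$
where $Y$ runs over an orthonormal basis of $\mathfrak t_i$.

On $\{\varphi_i>0\}$, the endomorphism $A$ is $\mathfrak t_i$-invariant and preserves $D_i$. Its restriction to $D_i^\perp$ descends to the base of $s_i$. Hence $g_\varepsilon$ is invariant.

Below, "bounded" means locally bounded uniformly in $\varepsilon$.

### 2.2. The torus directions

**Lemma 2.** *Let $Y_1,\dots,Y_m$ be commuting Killing fields on $(B,h)$, and let $\varphi_a$ be smooth functions with $Y_b\varphi_a=0$ for all $a,b$. Put*
$$X_a=\varphi_aY_a,\qquad Q=\sum\langle X_a,\cdot\rangle X_a,\qquad A=\varepsilon+\varepsilon^{-1}Q .$$
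*Then $h_\varepsilon=h(A^{-1}\cdot,A^{-1}\cdot)$ has bounded curvature.*

The fields may vanish or become linearly dependent anywhere.

*Proof.* Norms, $\nabla$ and $R$ refer to $h$. Put
$$w_a=A^{-1}X_a,\qquad m_{ba}=\varepsilon^{-1}\langle X_b,w_a\rangle=\langle X_b,(\varepsilon^2+Q)^{-1}X_a\rangle .$$
Since $A^{-1}QA^{-1}\le\frac14$ and $Q(\varepsilon^2+Q)^{-1}\le1$, we have
$$|\varepsilon A^{-1}|\le1,\qquad |w_a|\le\tfrac12,\qquad |m_{ba}|\le1.\tag{2}$$
Differentiating $Aw_a=X_a$ gives
$$\varepsilon\nabla w_a=\varepsilon A^{-1}\Big(\nabla X_a-\sum_b m_{ba}\nabla X_b\Big)-\sum_b\langle\nabla X_b,w_a\rangle w_b,\tag{3}$$
which is bounded.

Let $\alpha_a=\varphi_a^2Y_a^\flat$. Then $d\alpha_a=\varphi_a\beta_a$, where $\beta_a=2d\varphi_a\wedge Y_a^\flat+\varphi_a\,dY_a^\flat$. Let $L_a$ be the Lie derivative along $Y_a$, and define
$$P_e=\varepsilon\nabla_e+\varepsilon^{-1}\sum_a\alpha_a(e)L_a .$$
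This derivation kills $h$ and acts on functions as the vector $Ae$. So
$$\nabla'_{Ae}(Av)=A\,P_ev$$
defines a metric connection $\nabla'$ for $h_\varepsilon$.

The $L_a$ commute with each other and with $\nabla$, and they kill every $\alpha_b$. Summing over repeated indices, we get
$$\begin{aligned}
P_eP_{e'}-P_{P_ee'}={}&\varepsilon^2\nabla^2_{e,e'}+(\nabla_e\alpha_a)(e')L_a\\
&+\alpha_a(e)\nabla_{e'}L_a+\alpha_a(e')\nabla_eL_a+\varepsilon^{-2}\alpha_a(e)\alpha_b(e')L_aL_b .
\end{aligned}$$
The second line is symmetric in $e,e'$. Therefore
$$[P_e,P_{e'}]-P_{P_ee'-P_{e'}e}=\varepsilon^2R(e,e')+\sum_a\beta_a(e,e')\,\varphi_aL_a.\tag{4}$$

Since $L_av=\nabla_{Y_a}v-\nabla_vY_a$, we have $\varphi_aL_a=P_{w_a}+Z_a$, where
$$Z_a=-\varphi_a\nabla Y_a+\sum_b m_{ba}\varphi_b\nabla Y_b$$
is a bounded endomorphism. Apply (4) first to functions and then to vector fields. Under the isometry $A:(TB,h)\to(TB,h_\varepsilon)$, the connection $\nabla'$ has
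$$\text{torsion}=-\sum\beta_a\otimes w_a,\qquad \text{curvature}=\varepsilon^2R+\sum\beta_a\otimes Z_a .$$
Both are bounded by (2).

The torsion is killed by every $L_a$, so $P$ acts on it as $\varepsilon\nabla$. Its covariant derivative is therefore bounded by (3). The Levi-Civita connection of $h_\varepsilon$ differs from $\nabla'$ by a universal linear expression in the torsion, so its curvature is bounded too. ∎

### 2.3. The fibre directions

Put $q=\sum_{D_i\neq0}\varphi_i^2$. We claim that
$$-C\le\operatorname{Rm}(g_\varepsilon)\le C(1+q/\varepsilon)^2.\tag{5}$$

By compactness it suffices to work near one point $p$. Only charts with $p\in\operatorname{supp}\varphi_i$ matter. Take the first of them, with submersion $s$, vertical bundle $D$ and horizontal bundle $H$.

Near $p$, all the functions $\varphi_i$ descend to the base. All the generators $Y_a$ are horizontal and descend as well. Thus $s$ is a Riemannian submersion from $g_\varepsilon$ to a metric $h_\varepsilon$ as in Lemma 2.

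The distinct nonzero $D_i$ form a flag $F_1\subset F_2\subset\cdots$ ending in $D$. When the fibre dimension is constant, the flag has at most one term. Put $F_0=0$, and let $\gamma_k$ be the part of $g$ on $F_k\cap F_{k-1}^\perp$. The fibre metric of $g_\varepsilon$ is
$$\gamma=\sum_k a_k^{-2}\gamma_k,\qquad a_k=\varepsilon+q_k/\varepsilon,\qquad q_k=\sum_{D_i\supset F_k}\varphi_i^2 .$$
On each fibre this rescales local Riemannian factors by constants. Hence $0\le\operatorname{Rm}(\gamma)\le Ca_1^2$. Also $a_1\ge a_2\ge\cdots\geq\varepsilon$, and $|\nabla q_k|\le C\sqrt{q_k}$ gives
$$\varepsilon|\nabla a_k|+\varepsilon^2|\nabla^2a_k|\le Ca_k.\tag{6}$$

By O'Neill's equations [B, 9.28], $\operatorname{Rm}(g_\varepsilon)-\operatorname{Rm}(\gamma)$ is a universal expression in the base curvature, the two fundamental tensors of $s$, and their first derivatives. It remains to bound these tensors and derivatives.

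Define a connection $\nabla^\circ$ on $D\oplus H$, independent of $\varepsilon$, as follows.

* In vertical directions, use the Levi-Civita connection of the fibres on $D$, and declare basic horizontal fields parallel.
* In a horizontal direction $e$, use $v\mapsto[e,v]^D$ on $D$, and the Levi-Civita connection of the original base metric on $H$.

This connection preserves each $F_k$. In vertical directions this is (P). In horizontal directions it holds because basic fields for $s$ are also basic for the Riemannian submersions with smaller fibres.

Let $\Omega(e,e')=[e,e']^D$ for horizontal $e,e'$. Since $Y_a$ is horizontal and preserves $H$ and $\gamma$, we have $\Omega(Y_a,\cdot)=0$ and $\nabla^\circ_{Y_a}\gamma=0$. Up to constant factors, the fundamental tensors of $g_\varepsilon$, evaluated on $Ae$ and $Ae'$, are therefore
$$\varepsilon\nabla^\circ_e\gamma\qquad\text{and}\qquad\varepsilon^2\Omega(e,e').$$
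Here horizontal slots are measured by $g$ and vertical slots by $\gamma$.

We may differentiate these tensors with $\nabla^\circ$, using $P$ in place of the base connection. The resulting errors are products involving only the two tensors and the bounded torsion from Lemma 2. By torus invariance, the derivative along $Ae$ is then $\varepsilon\nabla^\circ_e$.

A vertical $\gamma$-unit vector has $g$-length at most $C/\varepsilon$. A vertical $g$-unit vector has $\gamma$-length at most $1/\varepsilon$. So $\varepsilon^2\Omega$ and its first derivatives are bounded.

Every $\nabla^\circ$-derivative of the bilinear form $\gamma_k$ annihilates $F_{k-1}$. It is therefore $O(a_k^2)$ on pairs of $\gamma$-unit vectors. With (6), this bounds
$$\varepsilon\nabla^\circ_e\gamma=\sum_k\varepsilon\,e(a_k^{-2})\,\gamma_k+\varepsilon\sum_k a_k^{-2}\nabla^\circ_e\gamma_k$$
and its horizontal derivative. For the vertical derivative, the first sum is parallel along the fibres. In the second, the factor $\varepsilon$ cancels the cost $C/\varepsilon$ of differentiating. This proves (5).

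### 2.4. Volumes of balls

Since $d\varphi_i\circ Q=0$, we have $d\varphi_i(Ae)=\varepsilon\,d\varphi_i(e)$. So each $\varphi_i$ varies by $O(\varepsilon)$ on $g_\varepsilon$-balls of radius $2r$.

Suppose that $\varepsilon_n\to0$, $p_n\to p$ and $\operatorname{vol}B_{g_{\varepsilon_n}}(p_n,r)\ge v>0$. After passing to a subsequence, one of two cases holds.

**Case 1: $\varphi_i(p_n)^2/\varepsilon_n\to\infty$ for some $i$ with $D_i\ne0$.** The same then holds uniformly on the balls. Lift to $\hat U_i$. The fibres meeting the balls have volume tending to zero. The base has sectional curvature at least $-C$ by O'Neill's formula, so its $r$-balls have bounded volume. Fubini's theorem gives a contradiction.

**Case 2: $q(p_n)/\varepsilon_n$ is bounded.** By (5), the curvature is bounded on the $2r$-balls. Together with the volume bound, this bounds the injectivity radius near $p_n$ from below [CGT, Theorem 4.7].

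Let $i$ be the first index with $\varphi_i(p)>0$, and lift to $\hat U_i$. Then $D_i=0$, so some $Y'\in\mathfrak t_i$ has $Y'(p)\ne0$. List the weighted generators in $Q$ near $p$ as $X_a=\varphi_aY_a$, and set
$$Y=\sum_a\varphi_a(p)^2\langle Y_a,Y'\rangle(p)\,Y_a\ \in\mathfrak t_i .$$
Then $\langle Y,Y'\rangle(p)>0$. At $p_n$ we have
$$Y=QY'+\sum_a o(1)X_a .$$
Since $|A^{-1}Q|\le\varepsilon$ and $|A^{-1}X_a|\le\frac12$, the $g_{\varepsilon_n}$-length of $Y(p_n)$ tends to zero.

The bound on $A^{-1}X_a$ also shows that the orbit maps $T_i\to T_i\cdot p_n$ are uniformly Lipschitz. Hence, for the torus $K=\overline{\exp(\mathbb RY)}$, the diameter of $K\cdot p_n$ tends to zero. The centre of mass of this orbit [K] is a fixed point of $K$. So $Y$ has a zero in the ball.

But $d|Y|_g^2\circ Q=0$, so $|Y|^2_g$ varies by only $O(\varepsilon_n)$ on the ball. This contradicts $Y(p)\ne0$ and proves Theorem A. ∎

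## 3. Proof of Theorem B

The proof in [L, §5] assumes that each fibre is finitely covered by an *isometric* product of a flat torus and a simply connected manifold. This fails for the mapping torus of an irrational rotation of $S^2$.

We let the rotation angle wind once around a circle in the base. The resulting connection curvature affects the mixed block of $\operatorname{Rm}$, an effect noted for principal bundles in [HST]. We show that collapse then forces the sphere to be long and thin along the rotation axis. Using two axes gives a contradiction.

### 3.1. The example

Let
$$X=\{(s_1,s_2,u)\in(\mathbb R/2\pi\mathbb Z)^2\times\mathbb R:\ u^2+(1-\cos s_1)(1-\cos s_2)=1\}.$$
This is the double of a torus minus a disc, so it is a closed surface of genus two.

Choose a smooth odd map $\theta$ from $\mathbb R/2\pi\mathbb Z$ to itself, of degree one, that vanishes on $[-\pi/2,\pi/2]$. At each point of $X$, at least one of $\theta(s_1),\theta(s_2)$ vanishes.

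Write $v=(x,y,z)\in S^2$, and let $R_x,R_z$ denote rotations about the indicated axes. Then $\mathbb Z^2$ acts on $S^2\times\mathbb R^2\times X$ by
$$(v,t)\mapsto\big(R_z(n_1\theta(s_1))\,R_x(n_2\theta(s_2))\,v,\ t+n\big).$$
The quotient $N$ is a closed $6$-manifold fibering over $X$. Its fibres are locally isometric to $S^2\times\mathbb R^2$, so they have $\operatorname{Rm}\ge0$.

Define five involutions by changing the signs of the listed coordinates:
$$a_1:(s_1,t_1),\quad a_2:(s_2,t_2),\quad \tau_x:(x,t_1),\quad \tau_y:(y,t_1,t_2),\quad \tau_z:(z,t_2).$$
They normalize the $\mathbb Z^2$-action and preserve the fibre metrics. So they give an action of $\Gamma=(\mathbb Z/2)^5$ on $N$. Identify $\Gamma$ with the $2$-torsion subgroup of $T^5$, and put
$$M=(N\times T^5)/\Gamma .$$
The submersion $N\times T^5\to X\times T^5$ and the free $T^5$-action form a one-chart fF-structure on $M$. It is pure, polarized and of positive rank. Its orbit space $X/\Gamma$ has dimension two.

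We use the following submanifolds of $N$:
$$W=\{s_2=t_2=0,\ u=1\},\qquad \Sigma=W\cap\{z=1\},\qquad Z=W\cap\{s_1=0\},$$
$$\Lambda=\Sigma\cap Z,\qquad S=Z\cap\{t_1=0\}.$$
Here $W$ is an $S^2$-bundle over a torus, and $\Sigma$ is a section with normal Euler number $\pm1$. Also $Z=S^2\times\mathbb R/\mathbb Z$, $\Lambda$ is a circle, and $S$ is a sphere.

The submanifolds $W$, $\Lambda$ and $S$ are components of the fixed sets of $\langle a_2\rangle$, $\langle a_2,\tau_x\tau_y,a_1\tau_x\rangle$ and $\langle a_1,a_2\rangle$, respectively.

### 3.2. Three known facts

**(F)** Let a finite group act isometrically on a closed $n$-manifold with $\sec\ge-1$. If a component of the fixed set has extrinsic diameter $d\le d_0$, then its intrinsic diameter is at most $C(n,d_0)\,d$.

Indeed, the fixed set is an extremal subset of the quotient [PeP, 4.2]. By [F, Theorem 6.6], the number of intrinsically $1$-separated points of an extremal subset in a ball of given radius is uniformly bounded. Rescale first if $d<1$.

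**(M)** On a closed $n$-manifold with $\sec\ge-1$ and diameter at most $d_0$, a function $\psi\ge0$ with $\Delta\psi\ge-\psi$ satisfies
$$\sup\psi\le \frac{C(n,d_0)}{\operatorname{vol}}\int\psi .$$
This is Moser iteration; see [P, §§7.1 and 9.2].

**(C)** Suppose the mirror $E$ of an isometric reflection separates a complete manifold with $\sec\ge-\lambda$, and let $f=d(\cdot,E)$. A shortest path between points of one open half stays in that half, since otherwise reflection would give a broken shortest path. Hessian comparison gives, off $E$ and in the barrier sense,
$$\operatorname{Hess}f\le\sqrt\lambda\tanh(\sqrt\lambda f)\le\lambda f .$$
So along a geodesic of bounded length in one half, $f$ is at least $c$ times the smaller end value. At the midpoint it is at least $c$ times the larger end value.

### 3.3. Reduction to $W$

Suppose that invariant metrics on $M$, with $\operatorname{Rm}\ge-\kappa$ and bounded diameter, converge to a space of dimension at most two. Rescale so that $\kappa=1/100$. We suppress the sequence index. Constants $c,C>0$ are independent of it.

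Lift to $N\times T^5$. Translations are isometries, so $\Gamma$ acting on $N$ alone is isometric. Give $N$ and $X$ the quotient metrics. Both have $\sec\ge-\kappa$ and bounded diameter, and $N\to X$ is a Riemannian submersion.

*The fibres of $N\to X$ have extrinsic diameter tending to zero.* The limit of $M$ is an Alexandrov space of dimension at most two, and $N/\Gamma=M/T^5$. So for each small $\rho$, a $\rho$-separated set in $N$ eventually has at most $C\rho^{-2}$ points.

By Gauss–Bonnet, $\operatorname{area}X\ge4\pi/\kappa$. If one fibre had diameter at least $\eta$, all fibres over a ball of radius $\eta/4$ would have diameter at least $\eta/2$. Bishop–Gromov on $X$ and connectedness of the fibres would then give $c(\eta)\rho^{-3}$ separated points. This is impossible for small $\rho$.

Now (F) gives, for the intrinsic metrics,
$$\operatorname{diam}W\le C,\qquad \operatorname{diam}S\to0,\qquad \ell:=\operatorname{length}\Lambda\to0.\tag{7}$$

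*The manifold $W$ has $\operatorname{Rm}\ge-\kappa$.* The submanifold $W\times T^5$ is totally geodesic. The torus orbits are horizontal for $N\times T^5\to X\times T^5$, so the principal connection orthogonal to them is pulled back from $X$. Since $W$ lies over a circle in $X$, this connection is flat over $W$. Its horizontal leaves are totally geodesic and locally isometric to $W$, which proves the claim.

Let $\delta_x$ and $\delta_z$ be the maximal distances in $S$ from the circles $\{x=0\}$ and $\{z=0\}$. We shall prove
$$\operatorname{area}S\ge c\,\delta_x\delta_z,\qquad \operatorname{area}S\le C\ell\,\delta_z^2.\tag{8}$$
Exchanging $1\leftrightarrow2$ and $x\leftrightarrow z$ in the second inequality also gives $\operatorname{area}S=o(\delta_x^2)$. Hence $\operatorname{area}S=o(\delta_x\delta_z)$, contradicting the first inequality. So (8) implies Theorem B.

### 3.4. Proof of (8)

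**Step 1: the lower bound for $\operatorname{area}S$.** Let $f_x,f_z$ be the signed distances in $S$ to the two circles. Join points of $\{x>0,z>0\}$ that nearly maximize $f_x$ and $f_z$ by a shortest path. By (C), its midpoint $m$ has $f_x(m)\ge c\delta_x$ and $f_z(m)\ge c\delta_z$.

Join $m,\ \tau_zm,\ \tau_x\tau_zm,\ \tau_xm$ cyclically by shortest paths. By (C), with a smaller $c$, the four sides satisfy
$$f_x\ge c\delta_x,\qquad f_z\le-c\delta_z,\qquad f_x\le-c\delta_x,\qquad f_z\ge c\delta_z,$$
respectively. So $(f_x,f_z)$ maps this loop once around a rectangle of area $4c^2\delta_x\delta_z$. Since $S$ is simply connected, the image of $S$ contains the rectangle. The Jacobian is at most $1$, which gives the first inequality in (8).

**Step 2: the width of $W$.** Let $E=W\cap\{z=0\}$, the mirror of $\tau_z$ in $W$. Put $f=d_W(\cdot,E)$ and $\delta=\max f=f(p)$.

A shortest path from $p$ to $S$ does not meet $E$. At an interior point this follows by reflection. At the endpoint the path is normal to $S$, so it would be tangent to $E$ and hence lie in $E$.

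This path and its image under $a_1$ form a geodesic through $S$. It has bounded length, and $f=\delta$ at both ends. By (C) and (7),
$$\delta\le C\delta_z\to0.\tag{9}$$

**Step 3: a Bochner inequality.** We prove
$$\operatorname{vol}W\le C\delta^2(\operatorname{area}\Sigma)^2.\tag{10}$$
This step uses the bound on the curvature operator. The other steps use only sectional curvature.

Let $\xi$ be a Thom form of the disc bundle $W_+=W\cap\{z\ge0\}$ over $\Sigma$, supported in its interior. Let $\omega$ be the harmonic representative of $\xi-\tau_z^*\xi$. Then $\omega=\xi-\tau_z^*\xi+d\zeta$, where we may take $\tau_z^*\zeta=-\zeta$. In particular $\zeta$ pulls back to zero on $E$. By Stokes' theorem and the Euler number of $\Sigma$,
$$\int_{W_+}\omega\wedge\omega=\pm1 .$$

Put $J=*(\omega\wedge\omega)=|\omega^+|^2-|\omega^-|^2$. Since $\tau_z$ reverses orientation, $J$ is odd and vanishes on $E$.

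For a harmonic $2$-form $\eta$ on $W$, Bochner's formula gives $\Delta|\eta|^2\ge-8\kappa|\eta|^2$. The Laplacian has integral zero, so $\int\big|\Delta|\eta|^2\big|\le16\kappa\|\eta\|_2^2$. Applying this to $\omega^\pm$ gives
$$\int_W|\Delta J|\le16\kappa\|\omega\|_2^2 .$$

Solve $\Delta\psi=-1$ on $W_+$ with $\psi|_E=0$. For $\delta\le1$, (C) gives
$$\Delta(2\delta f-f^2)\le8\kappa\delta^2-2\le-1 .$$
Hence $0\le\psi\le\delta^2$ by the maximum principle. Green's formula now yields
$$1=\Big|\int_{W_+}J\Big|=\Big|\int_{W_+}\psi\,\Delta J\Big|\le16\kappa\delta^2\|\omega\|_2^2.\tag{11}$$

On the other hand, $*\omega$ is closed, and $\omega$ is Poincaré dual to $\Sigma\cup\tau_z\Sigma$ with suitable orientations. By (M) applied to $|\omega|^2$,
$$\|\omega\|_2^2=\int\omega\wedge*\omega\le2\operatorname{area}(\Sigma)\sup|\omega|\le \frac{C\operatorname{area}(\Sigma)\,\|\omega\|_2}{(\operatorname{vol}W)^{1/2}} .$$
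Together with (11), this proves (10).

**Step 4: comparison with $Z$.** The map from $W$ to its base circle in $X$ is a Riemannian submersion. The circle has length $L\le C$ by (7).

The unit horizontal field has complete geodesic flow lines. The Riccati equation therefore bounds the principal curvatures of the fibres by $\sqrt\kappa$ in absolute value. This field is invariant under $\tau_x\tau_y$, so it is tangent to $\Sigma$. Flowing along it, and using the Gauss equation, gives
$$\operatorname{vol}W\ge cL\operatorname{vol}Z,\qquad \operatorname{area}\Sigma\le CL\ell,\qquad \sec_Z\ge-2\kappa.\tag{12}$$

**Step 5: the volume of $Z$.** We prove
$$\operatorname{vol}Z\ge c\,\ell\operatorname{area}S.\tag{13}$$

In the universal cover $S^2\times\mathbb R$, each sphere $S_k=\{t_1=k/2\}$ is a mirror. Put $b=d(S_0,S_1)\le\ell/2$. Reflection shows that $d(S_0,S_k)=kb$ for $k\geq0$. Choose an even $k$ with $1\le kb\le1+2b$, and let $F=d(\cdot,S_0)$. On $S_k$,
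$$1\le F\le kb+\operatorname{diam}S=1+o(1).$$

Take a shortest path from a point of $S_k$ to $S_0$, and its mirror image ending on $S_{2k}$. Both have length $1+o(1)$, and their far endpoints are at least $2$ apart. By Toponogov's theorem, the angle between them tends to $\pi$. So every such path is nearly normal to $S_k$. Thus, in the slab between $S_0$ and $S_k$, the outward derivative of $F$ along $S_k$ is eventually at least $0.9$.

By (C), $F$ is semiconcave in the slab, and $\operatorname{div}(\min(F,1)\nabla F)\le2$ as a measure. The slab has volume $\frac k2\operatorname{vol}Z$. The divergence theorem gives
$$0.9\operatorname{area}S\le k\operatorname{vol}Z .$$

The lift of $\Lambda$ running from $S_k$ back to $S_0$ is a geodesic of length $k\ell/2$, normal to $S_k$. Along it, $F(0)\le2$, $F'(0^+)\le-0.9$ and $F''\le\mu^2F$, where $\mu^2=2\kappa=1/50$. Hence
$$0\le F(\sigma)\le2\cosh(\mu\sigma)-0.9\,\mu^{-1}\sinh(\mu\sigma).$$
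The right side is negative at $\sigma=3$. So $k\ell\le6$, and (13) follows.

**Conclusion.** Combining (9), (10), (12) and (13),
$$cL\ell\operatorname{area}S\le\operatorname{vol}W\le C\delta_z^2L^2\ell^2 .$$
Since $L\le C$, this is the second inequality in (8). Theorem B follows. ∎
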